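\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\fL}{\mathfrak L}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\sG}{\mathsf G}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\King}{\overline\nabla}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{Universality and renormalisation of modulated Poisson--Dirichlet diffusions for inclusion processes with a slow phase}
\author{Claude}
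\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabriel (2025) proved that mean--field inclusion processes with a slow phase converge to a modulated Poisson--Dirichlet diffusion. He assumed that the slow phase ends at a fixed threshold, above which the rates are linear up to an error $O(1/L)$, where $L$ is the number of sites. We allow errors of order one, provided that the emission and attraction rates agree asymptotically at large occupation numbers. The limit is again a modulated Poisson--Dirichlet diffusion, but its drift is renormalised by an explicit product of rates. If this product diverges, all macroscopic clusters dissolve. The original statement remains true precisely for errors $o(1/\log L)$.

The proof rests on an estimate for instantaneous condensation that holds on all scales at once. In a second theorem we remove the threshold and obtain a limit in which both phases are infinite--dimensional.
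\end{abstract}

\noindent{\small\textit{Keywords.} Poisson--Dirichlet diffusion, inclusion process, condensation, renormalisation.}

\noindent{\small\textit{MSC classification.} Primary: 60K35. Secondary: 60F17, 60J60, 82C22.}

\section{Introduction}

Consider $N$ particles on the complete graph with $L$ sites, evolving under the generator
\begin{equation}\label{gen}
\fL f(\eta)=\sum_{i\ne j}u_1(\eta_i)u_2(\eta_j)\,[f(\eta-e_i+e_j)-f(\eta)] .
\end{equation}
The rates $u_1,u_2\ge0$ may depend on $L$, and $u_1(0)=0$. All limits are taken as $L\to\infty$ with $N/L\to\rho\in(0,\infty)$.

The choice $u_1(n)=n$, $u_2(n)=n+\Theta/L$ gives the inclusion process of \cite{GKR07}. In equilibrium its mass sits in clusters of size of order $N$ with Poisson--Dirichlet (PD) statistics \cite{JCG20,Gan26}. More general stationary weights are studied in \cite{CGG22,BCGJ26}. Out of equilibrium, the ranked cluster sizes converge to the PD diffusion of Ethier and Kurtz \cite{EK81}, as shown in \cite{CGG24}. For the motion of clusters on a torus, see \cite{KL26}.

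Gabriel \cite{Gab25} added a \emph{slow phase}: sites with at most $A$ particles have rates of order $1/L$. The remaining sites form the \emph{fast phase}, and their distance from linear rates is measured by
\begin{equation}\label{zeta}
\zeta_L:=\max_{\iota=1,2}\ \sup_{n\ge1}|u_\iota(A+n)-n| .
\end{equation}
His main result \cite[Theorem 2.2]{Gab25} assumes that $A$ is fixed and $\zeta_L=O(1/L)$. It states that the clusters converge to a PD diffusion whose mass $\gamma$ and drift $\theta$ are modulated by the slow phase. He raised the problems of treating $L^{-1}\ll\zeta_L=o(1)$ \cite[Remark 4.3]{Gab25} and of removing the cut--off $A$ \cite[Section 2.2]{Gab25}. To our knowledge, neither has been solved since.

We address both. Theorem~\ref{main} covers every $\zeta_L=o(1)$, and also errors that do not vanish. It shows that the perturbation of the fast phase enters the limiting dynamics through the single number
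\[
\kappa=\lim_{L\to\infty}\prod_{n=1}^{N}\frac{u_2(A+n)}{u_1(A+n)}\in[0,\infty],
\]
which changes the drift unless $\kappa=1$. In particular, the statement of \cite{Gab25} extends unchanged to $\zeta_L=o(1/\log L)$ and no further. Theorem~\ref{soft} treats rates without a cut--off.

\section{Setup and main results}

\subsection{The modulated Poisson--Dirichlet diffusion}

Let $\King=\{x_1\ge x_2\ge\dots\ge0:\sum_ix_i\le1\}$, with the product topology. This space is compact. The functions $\varphi_m(x)=\sum_ix_i^m$, $m\ge2$, are continuous and separate points. A \emph{monomial} of degree $|\mathbf m|=\sum_lm_l$ is a finite product $\varphi_{\mathbf m}=\prod_l\varphi_{m_l}$ with all $m_l\geq 2$. With the convention $\varphi_1:=\gamma$, set
\begin{equation}\label{opA}
\begin{aligned}
\mA_{\gamma,\theta}\varphi_{\mathbf m}={}&\gamma\sum_lm_l(m_l-1)\varphi_{m_l-1}\prod_{j\ne l}\varphi_{m_j}
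+\gamma\sum_{l\ne l'}m_lm_{l'}\varphi_{m_l+m_{l'}-1}\prod_{j\ne l,l'}\varphi_{m_j}\\
&-|\mathbf m|(|\mathbf m|-1+\theta)\varphi_{\mathbf m}.
\end{aligned}
\end{equation}
On $\{\sum_ix_i=\gamma\}$ this is the operator $\sum_{i,j}x_i(\gamma\delta_{ij}-x_j)\partial_i\partial_j-\theta\sum_ix_i\partial_i$.

Let $\gamma(t),\theta(t)$ be bounded measurable functions. A continuous $\King$--valued process $X$ is a \emph{modulated PD diffusion with parameters $(\gamma,\theta)$} if
\begin{equation}\label{mp}
f(X(t))-\int_0^t\mA_{\gamma(t'),\theta(t')}f(X(t'))\ud t'
\end{equation}
is a martingale for every monomial $f$. Its law is determined by that of $X(0)$, see Lemma~\ref{unique}.

The parameters will be functions of a deterministic control $Y$. For $A\in\mathbf N_0\cup\{\infty\}$, let $\sG$ be the rate matrix of the birth--death chain on $\{0,\dots,A\}$ (on $\mathbf N_0$ if $A=\infty$) with birth rates $r_k$, $k<A$, and death rates $q_k$, where $q_0=0$. For a probability vector $y$ on this set, put
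\[
\gamma(y)=\Big(1-\frac1\rho\sum_{k=0}^Aky_k\Big)_+,\qquad \theta(y)=\sum_{k=0}^A(r_k-q_k)y_k .
\]
For finite $A$, the control is the unique solution of
\begin{equation}\label{ode}
\dot Y=\rho\,\gamma(Y)\,Y\sG,\qquad Y(0)=y .
\end{equation}

We observe the particle system through the decreasing rearrangement $X^L$ of $\eta/N$ and the fractions $Y^L_k=L^{-1}\#\{i:\eta_i\wedge A=k\}$. Initial configurations are deterministic, and we always assume that
\[
(X^L(0),Y^L(0))\to(x,y)\quad\text{coordinatewise.}
\]
In \cite{Gab25} one ranks $(\eta_i-A)_+/N$ instead, which for finite $A$ gives the same limits.

\subsection{Scaling limit for asymptotically linear rates}

\begin{assumption}\label{A1}
The threshold $A\in\mathbf N_0$ is fixed, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item $Lu_1(k)\to q_k\in(0,\infty)$ for $1\le k\le A$, and $Lu_2(k)\to r_k\in(0,\infty)$ for $0\le k\le A$.
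\item $\sup_L\zeta_L<\infty$, and $\inf_L\inf_{n>A}u_\iota(n)>0$ for $\iota=1,2$.
\item $\lim_{k\to\infty}\limsup_{L\to\infty}\sup_{n\ge k}|u_2(n)-u_1(n)|=0$.
\end{enumerate}
\end{assumption}

Conditions (b) and (c) hold for large $L$ whenever $\zeta_L\to0$. In contrast to \cite{Gab25}, we require neither $r_k\ge q_k$ nor a speed of convergence in (a). Define
\[
\kappa_L(m)=\prod_{n=1}^m\frac{u_2(A+n)}{u_1(A+n)},\qquad
\theta_\kappa(y)=\theta(y)+(\kappa-1)\,r_Ay_A .
\]
The sequence $\kappa_L(N)$ always converges in $[0,\infty]$ along subsequences.

\begin{theorem}\label{main}
Let Assumption~\ref{A1} hold and let $\kappa_L(N)\to\kappa\in[0,\infty]$. Then $Y^L$ converges to the solution $Y$ of \eqref{ode}, locally uniformly in probability. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $\kappa<\infty$, then $(X^L)$ is tight in $D((0,\infty),\King)$. Every limit point $X$ has a limit $X(0+)$ and is a modulated PD diffusion with parameters $(\gamma(Y),\theta_\kappa(Y))$.
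\item Let $\kappa<\infty$. Then $X^L$ converges in law in $D([0,\infty),\King)$ to this diffusion started from $x$, under any one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\sup_{n>A}|u_2(n)-u_1(n)|=o(1/\log L)$, in which case $\kappa=1$;
\item $\sup_L\sum_i\big((\eta_i(0)-A)_+/N\big)^s<\infty$ for some $s\in(0,1)$;
\item $\max_i\eta_i(0)\le L^s$ for some $s\in(0,1)$.
\end{enumerate}
\item If $\kappa=\infty$, then $X^L(t)\to0$ in probability for every $t>0$.
\end{enumerate}
\end{theorem}

Part (ii)(a) contains \cite[Theorem 2.2]{Gab25}. Conditions (b) and (c) cover condensed and spread--out initial states, respectively. The factor $\kappa$ is visible in equilibrium too. The stationary weights $w_L(n)=\prod_{k\le n}u_2(k-1)/u_1(k)$ satisfy $Ln\,w_L(n)/w_L(A)\to\kappa r_A$ for $n\asymp N$, which is the scaling assumed in the static result \cite[(A3)]{CGG22}.

\begin{corollary}[Sharp threshold]\label{sharp}
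Let $0\le\bar\zeta_L\to0$. Convergence in $D([0,\infty),\King)$ to the diffusion with the unrenormalised parameters $(\gamma(Y),\theta(Y))$ holds for all initial data and all rates satisfying Assumption~\ref{A1} with $\zeta_L\le\bar\zeta_L$ if and only if $\bar\zeta_L\log L\to0$.
\end{corollary}

Some condition is needed in part (ii), because the clusters can jump at time zero. At the threshold we compute this jump.

\begin{proposition}[Initial jump]\label{jump}
In the setting of Theorem~\ref{main}, let $\zeta_L=O(1/\log L)$ and $\gamma(y)>0$. Put $h(n)=\sum_{k=0}^{n-1}\kappa_L(N)/\kappa_L(k)$, and suppose that $N^{-1}\sum_ih((\eta_i(0)-A)_+)\to H$. Then $X^L$ converges in law in $D((0,\infty),\King)$ to the diffusion of Theorem~\ref{main}(i) started from $\gamma(y)\,x/H$.
\end{proposition}

\begin{example}
Let $A=0$, $u_1(n)=n$ and $u_2(0)=\Theta/L$. If $u_2(1)=2$ and $u_2(n)=n$ for $n\ge2$, the limit is the PD diffusion with parameter $2\Theta$. If instead $u_2(n)=n+c/\log L$ for $n\ge1$, the parameter is $e^c\Theta$. In the second model, place half of the particles on one site and the others on distinct sites. Then $x_1=1/2$, but $X_1(0+)=1/(1+e^c)$.
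\end{example}

\begin{remark}[Long times]
Let $\bar y$ be the invariant law of $\sG$ and $\rho_c$ its mean. In \cite[Section 2.2]{Gab25} it is conjectured that $Y(t)\to\bar y$ whenever $\rho>\rho_c$ and $\gamma(y)>0$. This can fail. Let $\bar m(v)$ be the mean of $ye^{v\sG}$. Then $Y(t)=ye^{v(t)\sG}$, where $\dot v=(\rho-\bar m(v))_+$ and $v(0)=0$. Thus $v(t)$ increases to $\inf\{v:\bar m(v)\ge\rho\}$. For $\rho>\rho_c$ it follows that $Y(t)\to\bar y$ if and only if $\bar m(v)<\rho$ for all $v$, and that otherwise $\gamma(Y(t))\to0$. For $A=3$, unit rates and $y=(\frac14,0,\frac34,0)$ we have $\bar m(0)=\rho_c=\frac32$ and $\bar m'(0)=\frac14$. So the condensate evaporates when $\rho$ is slightly above $\rho_c$.
\end{remark}

\subsection{Scaling limit without a cut--off}

Now let $A=\infty$. Every fixed occupation number is slow, and the rates may cross over to linear growth gradually.

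\begin{assumption}\label{A2}
There are $C<\infty$ and integers $A_L\to\infty$ with $A_L=o(L)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $Lu_1(k)\to q_k\in(0,\infty)$ for all $k\ge1$, and $Lu_2(k)\to r_k\in(0,\infty)$ for all $k\ge0$.
\item $u_1(n)\le Cn$ and $|u_2(n)-u_1(n)|\le C/L$ for all $n$, and $\sup_{n>A_L}|u_1(n)/n-1|\to0$.
\item $\sum_{n=1}^{A_L}n/(Lu_1(n))\to\sum_{n\ge1}n/q_n\in(0,\infty]$.
\end{enumerate}
\end{assumption}

Condition (c) excludes traps at intermediate occupation numbers. By Fatou's lemma it is automatic if the series diverges.

\begin{theorem}\label{soft}
Let Assumption~\ref{A2} hold, and suppose that $L^{-1}\sum_i(\eta_i(0)\wedge A_L)\to\sum_kky_k<\rho$. Then the relations
\begin{equation}\label{clock}
Y(t)=ye^{v(t)\sG},\qquad\int_0^{v(t)}\frac{\mathrm dv}{\rho\,\gamma(ye^{v\sG})}=t
\end{equation}
define a solution of the infinite system \eqref{ode}, in integrated form. The pair $(X^L,Y^L)$ converges in law to $(X,Y)$ in $D([0,\infty),\King\times[0,1]^{\mathbf N_0})$, where $X$ is the modulated PD diffusion with parameters $(\gamma(Y),\theta(Y))$ started from $x$.
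\end{theorem}

\begin{example}
Assumption~\ref{A2} holds for the smooth rates $u_1(n)=n^{1+\alpha}/(L+n^\alpha)$ and $u_2=u_1+\Theta/L$, where $\alpha>1$. Take $L^{1/\alpha}\ll A_L\ll L$. It also holds for the leading example of \cite{Gab25} with any diverging threshold $B_L=o(L)$, namely $u_1(n)=(n-B_L)_++\frac\Theta L\one_{0<n\le B_L}$ and $u_2(n)=(n-B_L)_++\frac\Theta L$. Take $B_L\ll A_L\ll L$.
\end{example}

Some questions remain open. We do not combine the rough perturbations of Assumption~\ref{A1} with the gradual crossover of Assumption~\ref{A2}. We identify $X(0+)$ only in the cases listed above. Finally, we treat only the complete graph.

\subsection*{Overview of the article}
Section~\ref{sPD} records two properties of the limit. Section~\ref{sMain} deduces Theorem~\ref{main} from two condensation estimates and a generator bound. These are proved in Sections~\ref{sCond} and~\ref{sGen}. Section~\ref{sSoft} contains the proof of Theorem~\ref{soft}.

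\subsection*{Notation}
All estimates are meant for large $L$. Constants $c,C>0$ do not depend on $L$ and may change from line to line. We write $f'(n)=f(n+1)-f(n)$ and $f''(n)=f'(n)-f'(n-1)$. \emph{Dyadic} integers are the numbers $1,2,4,\dots$. We set
\[
U_\iota=\sum_iu_\iota(\eta_i),\qquad\Gamma=\frac{U_1}N,\qquad D=U_2-U_1,\qquad I(t)=\int_0^tD\ud t' .
\]
Under either assumption $U_\iota\le CN$. The \emph{variance rate} of a function $F(\eta)$ is $\fL F^2-2F\fL F$. It is the time derivative of the predictable quadratic variation of the Dynkin martingale of $F$. The total jump rate is at most $CN^2$, so the variance rate is bounded whenever the jumps of $F$ are $O(1/N)$.

\section{Modulated Poisson--Dirichlet diffusions}\label{sPD}

The first part of the next lemma is the moment argument of \cite[Lemma 3.5]{Gab25}. It does not require $\theta\ge0$. Existence of the diffusions in our theorems follows from the convergence proofs.

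\begin{lemma}\label{unique}
(i) The law of a modulated PD diffusion is determined by its parameters and its initial law.

(ii) Let $X$ be continuous on $(0,\infty)$, and let \eqref{mp} be a martingale on $(0,\infty)$ for all monomials. Then $X(0+)$ exists almost surely, and $X$ is a modulated PD diffusion started from $X(0+)$.
\end{lemma}

\begin{proof}
(i) By \eqref{opA}, the function $t\mapsto\EE[\varphi_{\mathbf m}(X(t))\mid\mathcal F_{t'}]$ solves a scalar linear equation whose source term involves only monomials of lower degree. By induction, it is a polynomial in $X(t')$ determined by the parameters. Monomials span a dense subspace of $C(\King)$, so the finite--dimensional laws are determined.

(ii) The martingales \eqref{mp} are bounded on $(0,1]$. They therefore converge almost surely and in $L^1$ as $t\downarrow0$. Since the $\varphi_m$ separate the points of the compact space $\King$, so does $X(t)$.
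\end{proof}

\section{Outline and proof of the main result}\label{sMain}

\subsection{A drift caused by small clusters}

The macroscopic clusters feel the rest of the system only through $\Gamma$ and $D$.

\begin{lemma}[Generator approximation]\label{genlem}
Under Assumption~\ref{A1} or~\ref{A2}, every monomial $f$ satisfies $|\fL(f(X^L))-\mA_{\Gamma,D}f(X^L)|\le C_f\mE$, where
\[
\mE:=\frac1N+(1+|D|)\max_{n\le N}\frac{|u_1(n)-n|}N+\frac1N\sum_i(1+\eta_i)|u_2(\eta_i)-u_1(\eta_i)|\le C .
\]
\end{lemma}

The proof is in Section~\ref{sGen}. The drift $D$ may be large, but only its time integral matters.

\begin{corollary}\label{crit}
Let $t_0\ge0$ and let $\gamma,\theta$ be bounded measurable functions. Suppose that for every $T$, in probability,
\[
\int_{t_0}^T(|\Gamma-\gamma|+\mE)\ud t\to0,\qquad\sup_{t\in[t_0,T]}\Big|\int_{t_0}^t(D-\theta)\ud t'\Big|\to0 .
\]
Then $(X^L)$ is tight in $D([t_0,\infty),\King)$. Its limit points are continuous and solve the martingale problem \eqref{mp} from time $t_0$ on.
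\end{corollary}

\begin{proof}
Let $Z(t)=\int_{t_0}^t(D-\theta)\ud t'$ and let $f$ be a monomial of degree $n$. We have $\mA_{\Gamma,D}f=\mA_{\Gamma,\theta}f-n(D-\theta)f$. Hence $e^{nZ}f(X^L)$ has drift $e^{nZ}(\mA_{\Gamma,\theta}f+O(\mE))$. Stop this process when $|Z|$ reaches $1$. It then has bounded drift, bounded variance rate and jumps $O(1/N)$. By Aldous' criterion \cite{Ald78} it is tight, and its limit points are continuous. Since $Z\to0$, the same holds for each $f(X^L)$, and hence for $X^L$. The stopped Dynkin martingales are bounded on $[t_0,T]$, so the martingale property passes to the limit.
\end{proof}

From now until the end of Section~\ref{sCond}, Assumption~\ref{A1} is in force. Put $n_i=(\eta_i-A)_+$ and $\xi_i=n_i/N$. For $f$ with $f(0)=0$, write $\av f=N^{-1}\sum_if(n_i)$. Let $a(n)=u_1(A+n)$ and $b(n)=u_2(A+n)$ for $n\ge1$, let $a(0)=b(0)=0$, and let $d=b-a$. Note that $cn\le a(n),b(n)\le Cn$. With $\#_k=\#\{i:\eta_i=k\}$, set
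\[
K=\#\{i:n_i\ge1\},\quad\gamma_L=\sum_i\xi_i,\quad\beta_L=u_2(A)\#_A,\quad\theta_L=\sum_{k\le A}(u_2(k)-u_1(k))\#_k .
\]
Then $\beta_L$ and $\theta_L$ are bounded, and $D=\theta_L+N\av d$.

In \cite{Gab25} the term $N\av d$ is an error. The following heuristic explains why it is not an error here. Small clusters equilibrate quickly, so about $\beta_L\kappa_L(n-1)/a(n)$ sites should have $n_i=n$. Since $d(n)\kappa_L(n-1)/a(n)=\kappa_L(n)-\kappa_L(n-1)$, the sum $N\av d$ should telescope to $(\kappa-1)\beta_L$. The difficulty is that $D$ is unbounded and acts back on the small clusters that generate it.

\subsection{Proof of Theorem~\ref{main}}

We need two estimates. The first extends \cite[Proposition 4.2]{Gab25}.

\begin{proposition}[Instantaneous condensation]\label{cond}
We have $Y^L\to Y$ and $\gamma_L\to\gamma(Y)$, locally uniformly in probability. If $\gamma(y)>0$, then $\gamma(Y(t))>0$ for all $t$, and $\sup_{[t_0,T]}K/N\to0$ in probability for $0<t_0<T$. In this case, for each fixed $m_1$, the time $\tau=\inf\{t:K(t)\le N/m_1\}$ is such that $N\tau$ is tight.
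\end{proposition}

The second estimate controls the truncated masses $W_m=\av{n\wedge m}$ for all $m$ at once. Fix $\gamma_*,C_0>0$. Let $m_*\le N$ be dyadic, put $t_*=m_*/N$ and $\kappa_*=\kappa_L(m_*)$, and assume that $t_*\kappa_*\le C_0$. Define an absolutely continuous process $J$, starting from zero, by
\begin{equation}\label{split}
D=\vartheta_L+\dot J,\qquad\vartheta_L=\theta_L+(\kappa_*-1)\beta_L,\qquad\dot J=N\av d-(\kappa_*-1)\beta_L .
\end{equation}
We start the particle system at a time $t_1$ from a configuration with $\gamma_L\ge\gamma_*$. Let $\sigma_0$ be the first time at which $\gamma_L<\gamma_*$. We consider two cases:
\begin{enumerate}[label=(\Roman*)]
\item $s=1$, $t_1=m_1/N$ for a dyadic $m_1<m_*$, and $K(t_1)\le N/m_1$. Here we put $\mu=\frac12$.
\item $s\in[\frac12,1)$, $t_1=0$, $t_*>\frac12$, and $\sum_i\xi_i(0)^s\le C_0$. Here we put $\mu=1-s$.
\end{enumerate}
With $p=1/10$ and $\nu=\mu/10$, define
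\[
\omega(\eps,t)=\eps^{1-p}(t+\eps)^{p-s},\qquad\delta(m)=\sup_{n\ge1}|d(n)|\min\{1,n/m\}^{\nu/2}.
\]
The function $\delta$ is bounded and non--increasing. Assumption~\ref{A1}(c) gives $\lim_m\limsup_L\delta(m)=0$.

A \emph{block} is an interval $B=[k\eps,(k+1)\eps]\subset[t_1,t_*]$, where $k\in\mathbf N_0$ and $\eps=m/N$ with $m$ dyadic. We write $t_B=k\eps$ and $\omega_B=\omega(\eps,t_B)$. For a function $Z$, let $[Z]_B$ be its oscillation on $B$ if $m>1$, and its total variation on $B$ if $m=1$. Oscillations of $\xi$ are measured in $\ell^1$.

\begin{proposition}[Condensation on all scales]\label{multi}
There are $\Lambda_0,c,C$, and for each $\Lambda\ge\Lambda_0$ a constant $C_\Lambda$, with the following property. Let $L$, and in case (I) also $m_1$, be large enough in terms of $\Lambda$. Then, with probability at least $1-C\exp(-c\Lambda^{1/3}t_*^{-p})$, the bounds
\[
W_m(t)\le\Lambda\,\omega(m/N,t),\qquad\osc_B\xi\le C_\Lambda\,\omega_B^{1/2},\qquad[J]_B\le C_\Lambda\,\delta(m)\,\omega_B
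\]
hold up to time $t_*\wedge\sigma_0$, for all dyadic $m\le m_*$ and all blocks $B$ of length $m/N$. The constants do not depend on $m_1$, $m_*$ or the starting configuration.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
The convergence of $Y^L$ is part of Proposition~\ref{cond}. If $\gamma(y)=0$, then $Y$ is constant and $X^L_1\le\gamma_L+A/N\to0$, which proves all claims. So let $\gamma(y)>0$. Given $T\geq1$, choose $\gamma_*$ such that $\inf_{[0,T+1]}\gamma_L\ge\gamma_*$ with probability tending to one.

We have $|\Gamma-\gamma_L|+|D|/N\le C(K+1)/N$, and $\mE\le Ck(K+1)/N+C\sup_{n>k}|d(n)|$ for every $k\ge1$. By Proposition~\ref{cond}, the first condition of Corollary~\ref{crit} therefore holds on $[0,T]$ with $\gamma=\gamma(Y)$. Also $\theta_L\to\theta(Y)$ and $\beta_L\to r_AY_A$ in probability, locally uniformly on $(0,\infty)$.

\medskip\noindent\emph{Positive times.} Let $t_0>0$, and let $m_*\to\infty$ with $t_*\le t_0$ and $t_*\kappa_*$ bounded. We claim that
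\begin{equation}\label{window}
\sup\{|J(t)-J(t')|:t,t'\in[t_0,T],\ |t-t'|\le t_*\}\to0\quad\text{in probability.}
\end{equation}
Fix $\Lambda$ and then $m_1$. For $0\le j\le2(T-t_0)/t_*$, restart the process at time $t_0+(j-1)t_*/2+t_1$ and relabel this time as $t_1$. With probability tending to one, $K\le N/m_1$ at all these times, so case (I) applies. The block $[t_*/2,t_*]$ corresponds to the interval $[t_0+jt_*/2,\,t_0+(j+1)t_*/2]$. Thus $J$ oscillates by at most $C_\Lambda\delta(m_*/2)\to0$ on each such interval. The total failure probability is at most $Ct_*^{-1}\exp(-c\Lambda^{1/3}t_*^{-p})+o(1)$. The first term tends to zero as $\Lambda\to\infty$, uniformly in $t_*\le1$. This proves \eqref{window}.

\medskip\noindent\emph{Proof of (i).} For $t_0\le1$ take $t_*\in(t_0/2,t_0]$. Assumption~\ref{A1}(c) gives $\kappa_*\to\kappa$, so $\vartheta_L\to\theta_\kappa(Y)$. By \eqref{split} and \eqref{window}, Corollary~\ref{crit} applies for every $t_0>0$. Lemma~\ref{unique}(ii) completes the proof.

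\medskip\noindent\emph{Proof of (ii)(a) and (ii)(b).} Take $t_*\in(\frac12,1]$. By Corollary~\ref{crit} with $t_0=0$ and Lemma~\ref{unique}(i), it is enough to show that $\sup_{[0,1/4]}|J|\to0$ in probability. Under (b) we may assume $s\ge\frac12$, and the claim follows from case (II) with $B=[0,t_*]$.

For arbitrary initial data, apply case (I) at the stopping time $\tau$ of Proposition~\ref{cond}. The blocks $[2^jt_1,2^{j+1}t_1]$ correspond to the intervals $[\tau_j,\tau_{j+1}]$, where $\tau_j=\tau+(2^j-1)t_1$. There are at most $\log_2N$ of them, and they cover $[\tau,\frac14]$. Outside an event whose probability is small for large $\Lambda$,
\begin{equation}\label{layer}
\osc_{[\tau_j,\tau_{j+1}]}J\le C_\Lambda\delta(m_1)\quad\text{for all }j .
\end{equation}
Under (a) we have $\delta(m_1)\le\delta(1)=o(1/\log L)$. Moreover $\osc_{[0,\tau]}J\le C\tau(1+\delta(1)N)\to0$. Summing these bounds gives the claim.

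\medskip\noindent\emph{A bound on $\varphi_2$.} Write $\Phi(t)=\varphi_2(X^L(t))$. Lemma~\ref{genlem} gives $\fL\Phi\le C-2D\Phi$. Let $\sigma$ be a stopping time, let $\ell\le1$, and consider the event
\[
O=\{\osc_{[\sigma,\sigma+\ell]}I\le C_1,\ I(\sigma+\ell)-I(\sigma)\ge\lambda\}.
\]
The process $e^{2(I(t)-I(\sigma))}\Phi(t)+Ce^{2C_1}(\sigma+\ell-t)$, stopped when $|I-I(\sigma)|$ exceeds $C_1$, is a non--negative supermartingale on $[\sigma,\sigma+\ell]$. Hence, with $C'$ depending on $C_1$,
\begin{equation}\label{super}
\begin{aligned}
\EE[\Phi(\sigma+\ell)\one_O\mid\mathcal F_\sigma]&\le e^{-2\lambda}(\Phi(\sigma)+C'\ell),\\
\PP\big(O,\ \textstyle\sup_{[\sigma,\sigma+\ell]}\Phi>u\mid\mathcal F_\sigma\big)&\le C'(\Phi(\sigma)+\ell)/u .
\end{aligned}
\end{equation}

\medskip\noindent\emph{Proof of (ii)(c).} Here $x=0$, and $\Phi(0)\le N^{-2\alpha}$ for some $\alpha\in(0,\frac12)$. Since $|D|\le CN$ and $N\tau$ is tight, \eqref{super} shows that $\sup_{[0,\tau]}\Phi\le N^{-\alpha}$ with probability tending to one. Given $\Lambda$, take $m_1$ large and $t_0$ small. Then \eqref{layer} implies that $I$ oscillates by at most $\alpha/10$ on each $[\tau_j,\tau_{j+1}]$ with $2^jt_1\le2t_0$.

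Let $e_j$ be the expectation of $\Phi(\tau_j)$ on the event that $\Phi(\tau)\le N^{-\alpha}$ and that this oscillation bound holds up to $\tau_j$. By \eqref{super}, $e_{j+1}\le e^{\alpha/5}(e_j+C2^jt_1)$. Since $j\le\log_2N$, we get $e_j\le N^{-\alpha/2}+C2^jt_1$. Now sum the second line of \eqref{super} over $j$. On the above events, $\sup_{[0,t_0]}\Phi>u$ has probability at most $C(N^{-\alpha/2}\log N+t_0)/u$. Therefore
\[
\lim_{t_0\downarrow0}\limsup_L\PP\big(\textstyle\sup_{[0,t_0]}\Phi>u\big)=0\quad\text{for all }u>0 .
\]
As $(X_1^L)^2\le\Phi$, this and (i) prove the claim.

\medskip\noindent\emph{Proof of (iii).} Let $m_*$ be the smallest dyadic integer with $m_*\kappa_L(m_*)\ge N$. The ratios $\kappa_L(m')/\kappa_L(m)$ with $m\le m'\le2m$ are bounded above and below. Together with $\kappa_L(N)\to\infty$, this gives $m_*\to\infty$, $t_*\to0$ and $1\le t_*\kappa_*\le C$.

Fix $t>0$. As $\sG$ is irreducible, $Y_A$ is bounded below on $[t/2,t]$. By \eqref{split} and \eqref{window}, the following holds with probability tending to one: on every subinterval of $[t/2,t]$ of length $t_*$, the process $I$ increases by at least $c$ and oscillates by at most $C$. Iterate \eqref{super} over $\lfloor t/(2t_*)\rfloor$ such intervals ending at $t$. The expectation of $\Phi(t)$ on this event is then at most $e^{-2c\lfloor t/(2t_*)\rfloor}+Ct_*$, which tends to zero.
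\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
Sufficiency is Theorem~\ref{main}(ii)(a). For necessity take $a(n)=n$, $b(n)=n+\bar\zeta_L$, and initial data with $K=1$ and $\gamma(y)>0$. If $\bar\zeta_L\log L\not\to0$, then $\kappa_L(N)\to\kappa\in(1,\infty]$ along a subsequence. For finite $\kappa$, the moment $e(t)=\EE\varphi_2(X(t))$ solves $\dot e=2\gamma(Y)^2-2(1+\theta_\kappa(Y))e$. For $t>0$ it is positive and strictly decreasing in $\kappa$. By parts (ii)(b) and (iii) of Theorem~\ref{main}, the limit differs from the one with $\kappa=1$.
\end{proof}

\section{Instantaneous condensation}\label{sCond}

A site with $n_i=n\ge1$ gains a particle at rate $b(n)(U_1-a(n))$ and loses one at rate $a(n)(U_2-b(n))$. Put
\[
Vf(n)=a(n)f'(n-1),\qquad Qf(n)=b(n)f'(n)-Vf(n),
\]
both equal to zero at $n=0$. Adding the contribution of the sites with $\eta_i=A$, we obtain
\begin{equation}\label{add}
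\fL\av f=\Big(\Gamma-\frac{u_1(A)}N\Big)\beta_Lf(1)+N\Gamma\av{Qf}-D\av{Vf}-\av{abf''}.
\end{equation}

\subsection{A priori estimates}

\begin{proof}[Proof of Proposition~\ref{cond}]
We begin as in \cite[Lemma 5.1]{Gab25}. The quantities $\gamma_L$ and $Y^L$ change only in jumps that involve a slow site. These occur at total rate at most $C(U_1+U_2)\le C(N\gamma_L+1)$. So their variance rates are $O(1/N)$, and $|\fL\gamma_L|\le C\gamma_L+C/N$. By the inequalities of Doob and Gr\"onwall,
\[
e^{-Ct}\gamma(y)-o(1)\le\gamma_L(t)\le e^{Ct}\gamma(y)+o(1)
\]
in probability, uniformly on $[0,T]$. If $\gamma(y)=0$, this gives $K/N\le\gamma_L\to0$. Otherwise choose $\gamma_*$ such that $\PP(\sigma_0>T)\to1$.

Let $f(n)=1-z^n$ with $z\in(0,1)$. Before $\sigma_0$ we have $U_2\ge cN$. We may therefore fix $z$ so small that $zb(n)U_1\le\frac12a(n)U_2$ for all $n$. Since $z^na(n)b(n)$ is bounded, the jump rates above give
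\[
\fL\av f\le C-c\sum_{i:\,n_i\ge1}z^{n_i}\le C-cz^k(K-N/k)_+\qquad\text{for all }k\ge1 .
\]
As $0\le\av f\le1$, we deduce that
\[
\EE\int_0^{T\wedge\sigma_0}(K-N/k)_+\ud t\le C(1+T)z^{-k}.
\]
Taking $k=2m_1$ shows that $N\tau$ is tight. Letting $k\to\infty$ after $L\to\infty$ shows that $\int_0^TK/N\ud t\to0$. Upward jumps of $K$ occur at rate at most $\beta_LU_1\le CN$. By comparison with a Poisson process, $K(t)\le K(t')+CN(t-t')+o(N)$ in probability, uniformly in $t'\le t\le T$. Averaging over $t'$ in a short interval before $t$ gives $\sup_{[t_0,T]}K/N\to0$.

Finally, $\gamma_L=\gamma(Y^L)+o(1)$, $U_\iota/N=\gamma_L+O((K+1)/N)$ and $\#_A/L=Y^L_A-K/L$. Hence
\[
\fL Y^L=\rho\gamma(Y^L)Y^L\sG+O(K/N)+o(1).
\]
The vector field is Lipschitz, so Gr\"onwall's inequality gives $Y^L\to Y$.
\end{proof}

\subsection{Weights and test functions}

In this subsection and the next, $m\le m_*$ is dyadic and $\eps=m/N$. Constants $c,C$ may depend on $s$, $\gamma_*$ and $C_0$, but not on $\Lambda$.

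Let $0\le n<n'$ and $S=|\log(\kappa_L(n')/\kappa_L(n))|$. Then $S\le C\sum_{n<k\le n'}|d(k)|/k$. Assumption~\ref{A1}(c) gives $S\le C+\frac\nu2\log\frac{n'}{n+1}$, and the definition of $\delta$ gives $S\le C\delta(n')(\frac{n'}{n+1})^{\nu/2}$. Since $|e^{\pm S}-1|\le Se^S$,
\begin{equation}\label{potter}
\Big(\frac{\kappa_L(n')}{\kappa_L(n)}\Big)^{\pm1}\le C\Big(\frac{n'}{n+1}\Big)^{\nu/2},\qquad
\Big|\Big(\frac{\kappa_L(n')}{\kappa_L(n)}\Big)^{\pm1}-1\Big|\le C\delta(n')\Big(\frac{n'}{n+1}\Big)^{\nu}.
\end{equation}
For $t\le t_*$, the weight $\omega=\omega(\eps,t)$ satisfies
\begin{equation}\label{low}
\omega\le1,\qquad\omega/\eps\ge\tfrac12(m_*/m)^pt_*^{-s}\ge\tfrac12\eps^{-p}.
\end{equation}
In both cases $(1+\kappa_*)t_*^s\le C$ and $\nu\le p$. So \eqref{potter} and \eqref{low} imply
\begin{equation}\label{par}
1+|\vartheta_L|+\kappa_L(m)\le C\omega/\eps,\qquad|\kappa_L(m)-\kappa_*|\le C\delta(m)\,\omega/\eps .
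\end{equation}
If $t$ lies in a block of length $\eps$, then
\begin{equation}\label{scale}
\omega(\lambda\eps,t)\le2\lambda^\mu\omega(\eps,t)\qquad\text{for }0<\lambda\le1 .
\end{equation}
If $t\ge\eps$, which is automatic in case (I), this holds with $1-p$ in place of $\mu$.

For a block of length $\eps$, put $\delta_B=\delta(m)\omega_B^{1/20}$. From $\delta(\lambda m)\le\lambda^{-\nu/2}\delta(m)$ and \eqref{scale} we get $\delta_{B'}\le2\delta_B$ for blocks $B'\subset B$. Moreover,
\begin{equation}\label{small}
\max_B\delta_B\ \text{ is arbitrarily small if $L$, and in case (I) also $m_1$, is large.}
\end{equation}
Indeed, $\delta(m)$ is small for large $m$. For bounded $m$, use $\omega_B\le(m/m_1)^{1-p}$ in case (I) and $\omega_B\le(m/N)^{1-s}$ in case (II).

The next lemma is a weighted form of Young's inequality \cite{You36}, with the usual dyadic proof.

\begin{lemma}\label{young}
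Let $B$ be a block, let $F$ be measurable and let $Z$ be absolutely continuous. Suppose that $\osc_{B'}F\le\lambda_1\omega_{B'}^{1/4}$ and $[Z]_{B'}\le\lambda_2\omega_{B'}^{19/20}$ for all blocks $B'\subset B$. Then
\[
\Big|\int_{t_B}^t(F-F(t_B))\ud Z\Big|\le C\lambda_1\lambda_2\,\omega_B^{6/5}\qquad\text{for all }t\in B .
\]
\end{lemma}

\begin{proof}
Freezing $F$ and $Z$ at time $t$, we may assume that $t$ is the right endpoint of $B$. Consider the left--point Riemann sums over the successive bisections of $B$. Bisecting a block $B'$ changes the sum by at most $\osc_{B'}F\cdot[Z]_{B'}$. On a block of length $1/N$, the same quantity bounds the difference between the Riemann term and the integral. It therefore suffices to show that $\sum_{B'\subset B}\omega_{B'}^{6/5}\le C\omega_B^{6/5}$.

If $t_B>0$, this follows from \eqref{scale} with exponent $1-p$, because $\frac65(1-p)>1$. If $t_B=0$, every sub--block either equals some $[0,2^{-j}\eps]$ or lies in some $[2^{-j}\eps,2^{1-j}\eps]$. Both intervals have weight at most $2^{1-\mu j}\omega_B$. We apply the first case to the second family and sum over $j$.
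\end{proof}

We use two test functions built from the scale function of $Q$. Let $z=1-\frac1{2m}$ and $\psi(0)=w(0)=0$, and set
\[
\psi'(n)=\Big(\frac{\kappa_L(m)}{\kappa_L(n)}-1\Big)\one_{n<m},\qquad w'(n)=\frac{\kappa_L(m)}{\kappa_L(n)}z^n .
\]
The identity $b(n)/\kappa_L(n)=a(n)/\kappa_L(n-1)$ gives
\begin{equation}\label{exact}
Q\psi=-d\,\one_{n\le m},\quad\psi(1)=\kappa_L(m)-1,\qquad Qw=-\frac{Vw}{2m},\quad w(1)=\kappa_L(m).
\end{equation}
Thus $\psi$ is a corrector in the sense of the perturbed test function method \cite{Kur73}, and $w$ is a Lyapunov function. If $\delta(m)=0$, then $\psi=0$ and we read $\psi/\delta(m)$ as $0$.

\begin{lemma}\label{test}
Let $g(k)=(m/k)^\nu e^{-k/(4m)}$. For $f\in\{\psi/\delta(m),w\}$ and $k\ge1$,
\begin{equation}\label{reg}
|f'(k-1)|+k|f''(k)|+|(Vf)'(k-1)|\le Cg(k).
\end{equation}
Moreover, for every $R\ge1$,
\begin{equation}\label{comp}
w(n)\le C_RVw(n)+\frac CR(n\wedge Rm),\qquad n\wedge m\le n\wedge\lfloor m/R\rfloor+C_Rw(n).
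\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\psi''(k)=-\frac{\kappa_L(m)\,d(k)}{\kappa_L(k)\,a(k)}\one_{k\le m},\qquad w''(k)=w'(k-1)\Big(\frac{za(k)}{b(k)}-1\Big),
\]
and the last bracket is $O(1/k+1/m)$. With \eqref{potter}, this bounds the first two terms in \eqref{reg}. For the third, use $(Vf)'(n)=a'(n)f'(n)+a(n)f''(n)$ and $|a'|\le C$.

Note that $z^m\ge\frac12$. For $k\le n\le Rm$, \eqref{potter} gives $w'(k-1)\le C2^R(n/k)^{\nu/2}w'(n-1)$. Summing over $k$ yields $w(n)\le C_RVw(n)$. For $n>Rm$ we use $w(n)\le C\sum_kg(k)\le Cm$. The second inequality in \eqref{comp} holds because $w'(k-1)\ge c/R$ for $m/R<k\le m$.
\end{proof}

\subsection{Proof of Proposition~\ref{multi}}

We use a continuity argument. Let $\sigma$ be the minimum of $t_*$, $\sigma_0$ and the first time $t$ at which
\begin{equation}\label{barrier}
W_m(t)\ge\Lambda\omega(\eps,t)\ \text{ for some }m,\qquad\text{or}\qquad[J(\cdot\wedge t)]_B\ge\omega_B^{19/20}\ \text{ for some }B .
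\end{equation}
We will show that, with the stated probability, neither inequality holds at any $t\le\sigma$. By right--continuity this forces $\sigma=t_*\wedge\sigma_0$. All times, oscillations and integrals below are restricted to $[t_1,\sigma]$.

Initially, $W_m\le\min\{1,m/m_1\}$ in case (I) and $W_m\le C_0\eps^{1-s}$ in case (II). Thus
\begin{equation}\label{init}
W_m(t_1)\le C\omega(\eps,t_1).
\end{equation}
Jumps of $W_m$ are at most $1/N\le2\omega$. So, for large $\Lambda$, up to and including time $\sigma$,
\begin{equation}\label{apriori}
W_m(t)\le2\Lambda\omega(\eps,t),\qquad[J]_B\le\omega_B^{19/20},\qquad c\le\Gamma\le C .
\end{equation}

We use the following inequality \cite[Lemma 2.1]{vdG95}. If a martingale $M$ starts from $0$, has jumps bounded by $\varrho$ and has predictable quadratic variation bounded by $v$, then
\begin{equation}\label{bern}
\PP(\sup|M|\ge u)\le2\exp\Big(-\frac{u^2}{2(v+\varrho u)}\Big).
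\end{equation}
For each block, Steps 1 and 2 discard an event of probability at most $C\exp(-c\Lambda^{1/3}\omega_B/\eps)$. There are at most $2^j$ blocks of length $2^{-j}t_*$. By \eqref{low}, the total discarded probability is at most $C\exp(-c\Lambda^{1/3}t_*^{-p})$. The rest of the argument is pathwise.

\medskip\noindent\emph{Step 1: regularity of $\xi$.} Fix a block $B$ of length $\eps$. By \eqref{par} and \eqref{apriori}, $\osc_BI\le C\omega_B^{1/2}$. The set $\mathcal S=\{i:n_i(t_B)\ge m\}$ has at most $2\Lambda\omega_B/\eps$ elements, and $\sum_{i\notin\mathcal S}\xi_i(t_B)\le2\Lambda\omega_B$.

If $n_i\ge1$, then $\fL n_i=U_1d(n_i)-Da(n_i)$. If $n_i=0$, then $0\le\fL n_i\le C$. In both cases $|\fL\xi_i+D\xi_i|\le C$. For $S\subset\mathcal S$ and $\xi_S=\sum_{i\in S}\xi_i$, it follows that
\[
e^{I(t)-I(t_B)}\xi_S(t)-\xi_S(t_B)=O(\Lambda\omega_B)+M_S(t),\qquad t\in B .
\]
Here $M_S$ is a martingale whose jumps and predictable quadratic variation are at most $C\eps$. Apply \eqref{bern} conditionally on $\mathcal F_{t_B}$, with $u=C_1\Lambda\omega_B^{1/2}$ and $C_1\geq1$. The exponent is at least $cC_1\Lambda\omega_B/\eps$. For a large constant $C_1$, this permits a union bound over all $2^{|\mathcal S|}$ subsets. Hence $|\xi_S(t)-\xi_S(t_B)|\le C_\Lambda\omega_B^{1/2}$ for all $S$. The same bound holds for $\gamma_L$, which has bounded drift and jumps of size $1/N$. Finally,
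\[
\|\xi(t)-\xi(t_B)\|_1=\gamma_L(t)-\gamma_L(t_B)+2\sum_i(\xi_i(t_B)-\xi_i(t))_+ .
\]
The part of the last sum over $\mathcal S$ equals $\xi_S(t_B)-\xi_S(t)$ for some $S$, and the rest is at most $2\Lambda\omega_B$. Since $\Gamma=\av a+O(1/N)$ and $|a'|\le C$, we conclude that
\begin{equation}\label{hold}
\osc_B\xi+\osc_B\Gamma\le C_\Lambda\omega_B^{1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: evolution of the test functions.} Let $f\in\{\psi/\delta(m),w\}$ and $t\in B$. Put $E=N^{-1}\sum_i\sum_{k=1}^{n_i}(g(k)+g(k)^2)$. We split the range of $k$ dyadically and use \eqref{apriori}, \eqref{scale} and $2\nu<\mu$. This gives
\begin{equation}\label{energy}
E(t)\le C\sum_{j:\,1\le2^j\le m}2^{2\nu j}W_{m/2^j}(t)\le C\Lambda\omega(\eps,t).
\end{equation}
The function $g$ is decreasing, so $ng(n)\le\sum_{k\le n}g(k)$, and likewise for $g^2$. Therefore \eqref{reg} and the Cauchy--Schwarz inequality yield
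\begin{gather}
|\av f|+|\av{Vf}|+|\av{abf''}|\le C\min\{E,\sqrt E\},\label{size}\\
|\av{Vf}(t)-\av{Vf}(t')|\le C\|\xi(t)-\xi(t')\|_1^{1/2}(E(t)+E(t'))^{1/2}.\notag
\end{gather}
By \eqref{hold}, $\osc_{B'}\av{Vf}\le C_\Lambda\omega_{B'}^{1/4}$ for all $B'\subset B$. Also $|\av{Vf}(t_B)|\le C\Lambda\omega_B$. So Lemma~\ref{young} shows that
\begin{equation}\label{feed}
[J]_{B'}\le\lambda\,\omega_{B'}^{19/20}\ \text{ for all }B'\subset B\quad\Longrightarrow\quad\Big|\int_{t_B}^t\av{Vf}\ud J\Big|\le C_\Lambda\lambda\,\omega_B .
\end{equation}

The jumps of $\av f$ are at most $Cm^\nu/N\le C\eps$. Each jump affects two sites, so the variance rate is at most
\[
\frac CN\Big(f(1)^2+\sum_{i:\,n_i\ge1}n_ig(n_i)^2\Big)\le C(\eps+E)\le C\Lambda\omega_B .
\]
By \eqref{bern}, we may assume that the Dynkin martingale of $\av f$, started at $t_B$, stays below $\Lambda^{2/3}\omega_B$ in absolute value on $B$. Now insert $D=\vartheta_L+\dot J$ into \eqref{add}. By \eqref{par} and \eqref{size}, the terms containing $u_1(A)$, $\vartheta_L$ or $f''$ are $O(\sqrt\Lambda\,\omega_B/\eps)$. We obtain
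\begin{equation}\label{evol}
\Big|\av f(t)-\av f(t_B)-\int_{t_B}^t\Gamma\big(\beta_Lf(1)+N\av{Qf}\big)\ud t'+\int_{t_B}^t\av{Vf}\ud J\Big|\le C\Lambda^{2/3}\omega_B .
\end{equation}

\medskip\noindent\emph{Step 3: improving the bound on $J$.} Let $\tilde J=\int\Gamma\ud J$. By \eqref{exact} and \eqref{split},
\[
\beta_L\psi(1)+N\av{Q\psi}=-\dot J+(\kappa_L(m)-\kappa_*)\beta_L+N\av{d\one_{n>m}} .
\]
The last term is at most $\delta(m)W_m/\eps$ in absolute value. By \eqref{par} and \eqref{apriori}, the last two terms are thus $O(\delta(m)\Lambda\omega_B/\eps)$. We apply \eqref{evol}, \eqref{size} and \eqref{feed} with $\lambda=1$ to $f=\psi/\delta(m)$. This gives $\osc_B\tilde J\le C_\Lambda\delta(m)\omega_B$.

For $m=1$ we also need the total variation. Since $K=NW_1$, \eqref{par} gives
\[
|\dot J|\le\delta(1)K+C|\kappa_*-\kappa_L(1)|+C\delta(1)\le C\Lambda\delta(1)N\omega_B .
\]
Hence $[\tilde J]_B\le C_\Lambda\delta_B\omega_B^{19/20}$ for every block, and the same holds for $J$ when $m=1$. For $m>1$, write $\mathrm dJ=\Gamma^{-1}\mathrm d\tilde J$ and apply Lemma~\ref{young} with $F=\Gamma^{-1}$, using \eqref{hold} and $\delta_{B'}\le2\delta_B$. We find that, for every block,
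\begin{equation}\label{better}
[J]_B\le C_\Lambda\delta_B\omega_B^{19/20}=C_\Lambda\delta(m)\omega_B .
\end{equation}
By \eqref{small}, this excludes the second inequality in \eqref{barrier}.

\medskip\noindent\emph{Step 4: improving the bound on $W_m$.} By \eqref{better} we can now use \eqref{feed} with $\lambda=C_\Lambda\delta_B$. Together with \eqref{small} this gives $|\int_{t_B}^t\av{Vw}\ud J|\le\omega_B$. Then \eqref{evol}, \eqref{exact} and \eqref{par} show that
\begin{equation}\label{diss}
Z:=\av w+\int\frac\Gamma{2\eps}\av{Vw}\ud t\qquad\text{satisfies}\qquad\osc_BZ\le C\Lambda^{2/3}\omega_B
\end{equation}
on all blocks of length $\eps$.

Fix $t\le\sigma$ and write $\omega=\omega(\eps,t)$. Let $R_1\le R_2\le R_3$ be dyadic constants, to be chosen independently of $\Lambda$. Suppose first that $t\le3R_3\eps$ in case (I), or that $R_2m>m_*$ in case (II). Then $\omega\ge c/R_3$, so $W_m(t)\le1<\Lambda\omega$ for large $\Lambda$. In all other situations $R_2m\le m_*$, and we claim that
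\begin{equation}\label{claim}
\av w(t)\le\big(Ce^{-c_{R_2}R_3}\Lambda+CR_2^{-p}\Lambda+C_{R_3}\Lambda^{2/3}\big)\,\omega .
\end{equation}

Put $t'=t_1$ if $t-t_1\le2R_3\eps$, and $t'=t-R_3\eps$ otherwise. In case (I) we have $t'\ge\eps$. Hence $[t',t]$ is covered by at most $2R_3+1$ blocks of length $\eps$, each of weight at most $CR_3\omega$. By \eqref{diss}, $\osc_{[t',t]}Z\le C_{R_3}\Lambda^{2/3}\omega$.

If $t'=t_1$, we use \eqref{init} instead of \eqref{apriori} in \eqref{energy}. This gives $\av w(t_1)\le C\omega(\eps,t_1)\le C_{R_3}\omega$. Since $Vw\ge0$, the claim follows.

If $t'=t-R_3\eps$, then $t'\ge t/2$, so $\omega(\eps,\cdot)\le2\omega$ on $[t',t]$. In particular $\av w(t')\le C\Lambda\omega$. Moreover $\omega(R_2\eps,\cdot)\le R_2^{1-p}\omega(\eps,\cdot)$. Thus \eqref{comp} and \eqref{apriori} give
\[
\tfrac12\Gamma\av{Vw}\ge c_{R_2}\big(\av w-CR_2^{-p}\Lambda\omega\big)\quad\text{on }[t',t].
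\]
Gr\"onwall's inequality for the absolutely continuous function $\av w-Z+Z(t')$ now yields \eqref{claim}.

Finally, with $W_0=0$, the second part of \eqref{comp} and \eqref{scale} give
\[
W_m(t)\le W_{\lfloor m/R_1\rfloor}(t)+C_{R_1}\av w(t)\le4R_1^{-\mu}\Lambda\omega+C_{R_1}\av w(t).
\]
Choose $R_1$, $R_2$, $R_3$ and $\Lambda_0$ large, in this order. Then \eqref{claim} shows that $W_m(t)\le\frac12\Lambda\omega$. This excludes the first inequality in \eqref{barrier}, so $\sigma=t_*\wedge\sigma_0$. The other two bounds of the proposition are \eqref{hold} and \eqref{better}.\qed

\subsection{The initial jump}

\begin{proof}[Proof of Proposition~\ref{jump}]
Since $\zeta_L\log L\le C$, we have $c\le h'(n)\le C$ and $n|h''(n)|\le C$ for $n\le N$. In particular $H>0$. Also $Qh=0$, and so
\[
(Vh-h)'(n)=(a(n+1)-b(n)-1)\,h'(n)=O(\zeta_L).
\]
Put $F=e^I\av{Vh-h}$ and take $t_*\in(\frac12,1]$. By \eqref{add}, the drift of $e^I\av h$ is $O(e^I)-F\dot J$.

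We work on the event of Proposition~\ref{multi} that gave \eqref{layer}. Since $\osc_{[0,\tau]}I\to0$ in probability, we may assume that $|I|\le C_\Lambda$ on $[0,\frac14]$. Then $|F|\le C_\Lambda\zeta_L$, and $\osc_BF\le C_\Lambda\zeta_L\omega_B^{1/2}$ on the time--shifted blocks. By Lemma~\ref{young}, each interval $[\tau_j,\tau_{j+1}]$ contributes at most $C_\Lambda\zeta_L^2$ to $\int F\ud J$. The interval $[0,\tau]$ contributes at most $C_\Lambda\zeta_LN\tau$. Since $\zeta_L^2\log L\to0$, the whole integral tends to zero in probability.

As long as $|I|\le C_\Lambda$, the process $e^I\av h$ has bounded variance rate. By Lemma~\ref{genlem}, each $e^{kI}\varphi_k(X^L)$ then has bounded drift and bounded variance rate. Letting first $L\to\infty$ and then $t\downarrow0$, we obtain in probability
\[
e^{I(t)}\av h(t)\to H,\qquad e^{kI(t)}\varphi_k(X^L(t))\to\varphi_k(x).
\]
For dyadic $m\asymp N$ we have $h'\to1$ uniformly on $[m,N]$. Hence, for fixed $t\in(0,\frac14]$,
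\[
|\av h(t)-\gamma_L(t)|\le CW_m(t)+o(1)\le C\Lambda\big(m/(Nt)\big)^{1-p}+o(1).
\]
As $m/N$ can be taken arbitrarily small, $\av h(t)\to\gamma(Y(t))$. Therefore $e^{I(t)}\to H/\gamma(y)$ in the iterated limit. Every limit point thus satisfies $\varphi_k(X(0+))=\varphi_k(\gamma(y)x/H)$ for all $k\ge2$. Theorem~\ref{main}(i) and Lemma~\ref{unique}(i) complete the proof.
\end{proof}

\section{A bound on generator differences}\label{sGen}

\begin{proof}[Proof of Lemma~\ref{genlem}]
Monomials are symmetric, so we may evaluate $f$ at the unranked vector $x_i=\eta_i/N$. Let $z_i=u_1(\eta_i)/N$ and $\varrho=\max_{n\le N}|u_1(n)-n|/N$. Then $|z_i-x_i|\le\varrho$ and $\sum_iz_i=\Gamma$. We have $|\partial_if|\le C_fx_i$, and the second and third derivatives of $f$ are bounded. Taylor's formula gives
\begin{align*}
\fL f={}&\sum_i\big(\Gamma\,(u_2-u_1)(\eta_i)-Dz_i\big)\partial_if\\
&+\frac1{2N^2}\sum_{i,j}u_1(\eta_i)u_2(\eta_j)(\partial_j-\partial_i)^2f+O(1/N).
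\end{align*}
For $f=\varphi_{\mathbf m}$, the first sum equals $-D|\mathbf m|f+O(\mE)$. In the second sum, replacing $u_2$ by $u_1$ costs $O(\mE)$ and leaves
\[
\Gamma\sum_iz_i\partial_i^2f-\sum_{i,j}z_iz_j\partial_i\partial_jf .
\]
Expand the derivatives by the product rule. The variables $z_i$ then enter only through $\sum_iz_i=\Gamma$ and through the sums $\sum_iz_ix_i^{k-1}$ and $\sum_iz_i^2x_i^{k-2}$ with $k\ge2$. Both of these equal $\varphi_k+O(\varrho)$. The expression is therefore $\mA_{\Gamma,0}f+O(\varrho)$, which proves the estimate. Finally $\mE\le C$, because $\varrho\le C/N$ under Assumption~\ref{A1}, while $|D|\le C$ under Assumption~\ref{A2}.
\end{proof}

\section{The process without a cut--off}\label{sSoft}

\begin{proof}[Proof of Theorem~\ref{soft}]
Under Assumption~\ref{A2} we have $|D|\le C$, and $\mE\to0$ uniformly. For $F=N^{-1}\sum_if(\eta_i)$,
\begin{equation}\label{add2}
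\fL F=\frac1N\sum_i\Big\{u_1(\eta_i)(U_2-u_2(\eta_i))f''(\eta_i)+\big[U_1(u_2-u_1)(\eta_i)-Du_1(\eta_i)\big]f'(\eta_i)\Big\}.
\end{equation}
The square bracket is at most $C(1+u_1(\eta_i))$ in absolute value. Define the fast mass and the intermediate mass by
\[
Z=\frac1N\sum_i(\eta_i-A_L)_+,\qquad M_k=\frac1N\sum_i(\eta_i\wedge A_L)\one_{\eta_i>k}.
\]
Note that $M_k$ decreases in $k$. Below, $o(1)$ refers to $L\to\infty$ with $k$ fixed, and $C$ does not depend on $k$. Conservation of mass and Assumption~\ref{A2}(a),(b) give
\begin{equation}\label{mass}
Z+M_k+\frac LN\sum_{j\le k}jY_j^L=1,\qquad|\Gamma-Z|\le CM_k+o(1),\qquad\Gamma\ge Z/2 .
\end{equation}

\medskip\noindent\emph{Step 1: the intermediate mass vanishes.} We show that
\begin{equation}\label{inter}
\lim_{k\to\infty}\limsup_{L\to\infty}\EE\int_0^T\Gamma M_k\ud t=0 .
\end{equation}

Suppose first that $\sum n/q_n<\infty$. Let $A_L'=\lceil\sqrt{A_LN}\rceil$ and $f(0)=0$, and put
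\[
f'(n)=\sum_{n\vee k<j\le A_L'}\frac j{Lu_1(j)},\qquad\Sigma_k=f'(0).
\]
Assumption~\ref{A2}(b),(c) gives $\lim_k\limsup_L\Sigma_k=0$. We have $0\le F\le\Sigma_k$, and $u_1(n)f''(n)=-\frac nL\one_{k<n\le A_L'}$. Sites with $\eta_i>A_L'$ contribute at most $A_L/A_L'=o(1)$ to $M_k$. So \eqref{add2} gives $\fL F\le-c\Gamma M_k+C\Sigma_k+o(1)$. Integrating proves \eqref{inter}.

Suppose now that $\sum n/q_n=\infty$. Choose $k'\ge k$ with $\Sigma:=\sum_{j=k}^{k'}j/q_j\ge k$. Let $f(0)=0$ and
\[
f'(n)=\one_{n<A_L}\,\Sigma^{-1}\sum_{k\le j\le n\wedge k'}j/q_j .
\]
Then $\frac12M_{2k'}\le F\le M_k$. In \eqref{add2}, the terms with $f''$ sum to at most $C/\Sigma$. The terms with $f'$ sum to at most $C/k+CM_{2k'}+o(1)$. Hence $\fL F\le CF+C/k+o(1)$, and
\[
\sup_{t\le T}\EE M_{2k'}(t)\le C_T\big(M_k(0)+1/k\big)+o(1).
\]
By the hypothesis on the initial data, $M_k(0)\to\rho^{-1}\sum_{j>k}jy_j$. This proves \eqref{inter} in the second case.

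\medskip\noindent\emph{Step 2: the fast mass stays positive.} The function $(n-A_L)_+$ is convex, and at most $N/A_L$ sites have $\eta_i\ge A_L$. So \eqref{add2} and \eqref{mass} give
\[
\fL Z\ge-C\Gamma-o(1)\ge-C_1Z-CM_k-o(1).
\]
Only jumps involving a site with at most $A_L$ particles change $Z$. Its variance rate is therefore at most $CM_k+o(1)$. Also $Z(0)\to\gamma(y)>0$.

Let $\sigma_0$ be the first time at which $Z<\gamma_*:=\frac12\gamma(y)e^{-C_1T}$. Before $\sigma_0$ we have $\Gamma\ge\gamma_*/2$. By \eqref{inter} and Doob's inequality, $e^{C_1t}Z(t)\ge\gamma(y)-o(1)$ in probability, uniformly on $[0,T\wedge\sigma_0]$. Hence $\PP(\sigma_0>T)\to1$. Consequently \eqref{inter} also holds without the factor $\Gamma$.

\medskip\noindent\emph{Step 3: identification of the limit.} For fixed $j$ we have $\fL Y_j^L=\rho\Gamma(Y^L\sG)_j+o(1)$, and the variance rate of $Y^L_j$ is $O(1/L)$. So the pair $(Y^L,\rho\int_0^\cdot\Gamma\ud t)$ is tight. Let $(Y,v)$ be a limit point. By Step 2, $v$ is bi--Lipschitz on $[0,T]$, and $Y\circ v^{-1}$ solves the forward equation of $\sG$. Each $Y(t)$ is a probability vector, because $\sum_jjY_j^L=N/L$.

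Every non--negative solution of the forward equation dominates the minimal solution $ye^{v\sG}$, see \cite[Section 2.8]{Nor97}. The chain does not explode, since its drift $r_j-q_j$ is bounded. So the minimal solution has total mass one, and $Y(t)=ye^{v(t)\sG}$.

By \eqref{mass} and Step 2, the distance in $L^1([0,T]\times\PP)$ between $\Gamma$ and $1-\rho^{-1}\sum_{j\le k}jY^L_j$ vanishes as $L\to\infty$ and then $k\to\infty$. Thus $\dot v=\rho\gamma(Y)$ almost everywhere. Separation of variables gives \eqref{clock}, which determines $v$. Therefore $Y^L\to Y$ and $\int_0^T|\Gamma-\gamma(Y)|\ud t\to0$ in probability.

Finally, $D=\sum_jL(u_2-u_1)(j)\,Y_j^L$, and the terms with $j>k$ contribute $O(1/k)$. So $D\to\theta(Y)$ in probability, uniformly on $[0,T]$. Corollary~\ref{crit} with $t_0=0$ and Lemma~\ref{unique}(i) complete the proof.
\end{proof}

\end{document}
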